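\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frag}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sor}{\mathrm{s}}
\newcommand{\tar}{\mathrm{t}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\rinv}[1]{\overrightarrow{#1}}
\newcommand{\linv}[1]{\overleftarrow{#1}}
\newcommand{\ul}[1]{\underline{#1}}

\title{Reduction of Poisson group actions\\
without paths or double groupoids%
\footnote{\emph{Mathematics Subject Classification}: Primary 53D20;
Secondary 53D17, 58H05.}}
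\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Let a complete Poisson group $G$, not necessarily connected, act freely
and properly on an integrable Poisson manifold $P$ by a Poisson action.
Stefanini proved that the symplectic groupoid of $P$ reduces to a
symplectic groupoid for $P/G$. We give a short proof of this theorem.
The action is lifted by applying Lie's second theorem to a groupoid
which has the same source fibres as the symplectic groupoid of $P$, and
the group law of the lift is read off from the $G$-invariant 1-forms on
$P$. The only integration theorems we use are those needed to state the
result.

\tableofcontents

\section*{Introduction}
A symplectic groupoid is the global object attached to a Poisson
manifold, in the way a Lie group is attached to a Lie algebra
\cite{cdw}. It exists exactly when the cotangent Lie algebroid is
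integrable \cite{mx}, and the obstructions were determined by Crainic
and Fernandes \cite{cf}.

Suppose that $P$ is integrable, with source 1-connected symplectic
groupoid $(\Lambda,\omega)$. A Poisson action of a Poisson group $G$ on
$P$ determines a morphism $\calJ:\Lambda\to G^\star$ to the dual group
\cite{xupg}. When the action is free and proper, $P/G$ is a Poisson
manifold, and one may ask:
\begin{quote}
\emph{Does reduction at the level $\calJ^{-1}(e_\star)$ produce a
symplectic groupoid for $P/G$?}
\end{quote}
Reductions of this kind go back to Mikami and Weinstein \cite{mw}. Xu
\cite{xu} treated actions with a complete momentum map, and Fernandes,
Ortega and Ratiu \cite{for} actions by Poisson diffeomorphisms. For
complete Poisson groups the answer is due to Stefanini \cite{st}.

\begin{thm}[\ref{redux}]
Let a complete Poisson group $G$ act on an integrable Poisson manifold
$P$ by a free and proper Poisson action. Then
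$\calJ^{-1}(e_\star)/G$ is smooth, $\omega$ descends to it, and the
result is a symplectic groupoid for the Poisson manifold $P/G$. In
particular $P/G$ is integrable.
\end{thm}

The difficulty is to make $G$ act on $\calJ^{-1}(e_\star)$. The elements
of $G$ do not preserve the Poisson bivector, so they cannot be lifted to
$\Lambda$ one at a time by functoriality. In \cite{st} one first
integrates $G$ to a symplectic double groupoid and then integrates an
action of that double groupoid; both steps rest on lifting properties
for Lie algebroid homotopies. Fernandes and Iglesias Ponte \cite{fi}
found a more direct proof, in which the lift is defined by a formula on
cotangent paths and shown to be Hamiltonian in the sense of Lu
\cite{lu}. The integrability of $P/G$ by itself is now known without
completeness and for more general quotients, by work of Stefanini
\cite{stth} and \'Alvarez \cite{al1,al2}. It is obtained there from a
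different groupoid, which does not give the statement about
$\calJ^{-1}(e_\star)/G$; see the end of \S\ref{quot}.

Our proof rests on two observations. First, completeness makes
$G\times\Lambda$ a Lie groupoid over $G\times P$ whose source fibres are
those of $\Lambda$. Lie's second theorem therefore applies to it at once
and gives a map $\Phi:G\times\Lambda\to\Lambda$. Second, each
$\Phi(g,\cdot)$ preserves the right invariant vector fields of the
$G$-invariant 1-forms on $P$. A map with this property is determined by
its values on the units, so $\Phi$ inherits the group law from $P$.

The objects involved are not new; our contribution is the argument. The
morphism $\Phi$ and the identity (\ref{forms}) below are those of
\cite{st}, and the infinitesimal version of $\Phi$ is Mackenzie's
\cite{ma}. That $G$ acts on the whole of $\Lambda$ was proved in
\cite{fi}. Lie's second theorem is used to lift actions by Lie algebroid
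automorphisms in \cite{mm}, and the construction of $\Phi$ is an
instance of the integration of complete Poisson maps studied in
\cite{cadhw}.

We collect the standard facts we need in \S\ref{prel} and \S\ref{dress},
lift the action in \S\ref{lift}, and take the quotient in \S\ref{quot},
where we also compare with the earlier proofs. Signs and notations are
listed in the appendix.

\section{Symplectic groupoids and invariant vector fields}\label{prel}
The cotangent bundle of a Poisson manifold $(M,\pi)$ is a Lie algebroid,
with anchor $\pi^\sharp$ and $[\dd f,\dd h]=\dd\{f,h\}$. One calls $M$
\textsf{integrable} if this Lie algebroid is. A \textsf{symplectic
groupoid for $M$} is a Lie groupoid over $M$ with a multiplicative
symplectic form for which the target map is Poisson; its Lie algebroid
is then $T^*M$ \cite{cdw}. We use three classical integration theorems.
\begin{itemize}
\item[(I)] \cite{mx,mm} If $\calG$, $\calG'$ are Lie groupoids and
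$\calG$ is source 1-connected, every morphism from the Lie algebroid of
$\calG$ to that of $\calG'$ integrates to a unique morphism
$\calG\to\calG'$.
\item[(II)] \cite{mx,bcwz} A source 1-connected Lie groupoid with Lie
algebroid $T^*M$ carries a unique multiplicative symplectic form
$\omega$ such that
\begin{equation}\label{im}
i_{\rinv{\alpha}}\,\omega=\tar^*\alpha\quad\text{for all }
\alpha\in\Omega^1(M),\qquad\qquad \eps^*\omega=0 .
\end{equation}
\item[(III)] \cite{pa} An action of a finite dimensional Lie algebra by
complete vector fields integrates to an action of its 1-connected Lie
group.
\end{itemize}
The first equation in (\ref{im}) is pointwise linear in $\alpha$. Hence
(\ref{im}) also holds on a product of two such groupoids, for the sum of
the two forms.

The first part of the next lemma is the usual uniqueness argument for
closed multiplicative forms, cf.\ \cite{bcwz}.

\begin{lemma}\label{rigid}
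Let $\calG$ be a source connected Lie groupoid and $E$ a set of sections
of its Lie algebroid which spans every fibre.
\begin{itemize}
\item[$i)$] If $\delta$ is a closed 2-form on $\calG$ with
$\eps^*\delta=0$ and $i_{\rinv{a}}\delta=0$ for all $a\in E$, then
$\delta=0$.
\item[$ii)$] If two smooth maps $\calG\to\calG$ agree on the units, and
each of them relates $\rinv{a}$ to itself for all $a\in E$, then they
are equal.
\end{itemize}
\end{lemma}
\begin{proof}
The fields $\rinv{a}$ span the tangent spaces of the source fibres,
which are connected. ($i$) Being closed and horizontal for $\sor$, the
form $\delta$ equals $\sor^*\eta$ for some $\eta$, and
$\eta=\eps^*\delta=0$. ($ii$) Every arrow is reached from a unit by
following finitely many integral curves of the fields $\rinv{a}$. Both
maps send integral curves of $\rinv{a}$ to integral curves of
$\rinv{a}$. These lie in source fibres, which are Hausdorff, so they are
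determined by their initial points.
\end{proof}

\section{Dressing actions and moment morphisms}\label{dress}
The material of this section is well known \cite{lw,ma,xupg}. A
\textsf{Poisson group} is a Lie group $G$ with a Poisson bivector $\Pi$
for which multiplication is a Poisson map. Then $\Pi_e=0$, so the fibre
$\frag^*=T_e^*G$ of the cotangent Lie algebroid is a Lie algebra. Its
1-connected Lie group is the \textsf{dual group} $G^\star$, with unit
$e_\star$.

Let $\sigma:G\times P\to P$ be a \textsf{Poisson action}, that is, an
action which is a Poisson map. Write $gp=\sigma_g(p)=\sigma^p(g)$ and
define
$$
j:T^*P\to\frag^*,\qquad j(\alpha)=\alpha\circ\dd_e\sigma^p
\quad\text{for }\alpha\in T_p^*P .
$$
For $\beta\in T^*_{gp}P$, let
$(\theta,\alpha)\in T^*_gG\times T_p^*P$ be the components of
$\sigma^*\beta$, so that $\theta=(\sigma^p)^*\beta$ and
$\alpha=\sigma_g^*\beta$. From $\sigma^p\circ l_g=\sigma_g\circ\sigma^p$
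and $\sigma^p\circ r_g=\sigma^{gp}$ we get
\begin{equation}\label{lr}
l_g^*\theta=j(\alpha),\qquad\qquad r_g^*\theta=j(\beta).
\end{equation}
As $\beta$ varies, $\alpha$ runs through $T_p^*P$. Hence the covectors
$\sigma^*\beta$ form the subbundle $A\subset T^*G\times T^*P$ with
fibres
\begin{equation}\label{A}
A_{(g,p)}=\{(\theta,\alpha)\mid l_g^*\theta=j(\alpha)\}.
\end{equation}
It is spanned by the forms $\dd(f\circ\sigma)$, $f\in C^\infty(P)$.
Since $\sigma$ is Poisson, we have
$[\dd(f\circ\sigma),\dd(h\circ\sigma)]=\dd(\{f,h\}\circ\sigma)$, and
$X^{f\circ\sigma}$ is $\sigma$-related to $X^f$. Thus $A$ is a Lie
subalgebroid and
$$
\phi:A\to T^*P,\qquad \sigma^*\beta\mapsto\beta,
$$
is a morphism of Lie algebroids over $\sigma$. The anchor is tangent to
$\{e\}\times P$, so $A$ restricts there to a Lie subalgebroid of
$\frag^*\times T^*P$. By (\ref{A}) this restriction is the graph of $j$;
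hence $j$ is a morphism of Lie algebroids too. If $P$ is integrable,
with source 1-connected symplectic groupoid $(\Lambda,\omega)$, then by
(I) $j$ integrates to the \textsf{moment morphism}
$$
\calJ:\Lambda\to G^\star .
$$

For the action of $G$ on itself by left translations, $j$ is the right
trivialization $\theta\mapsto r_g^*\theta$. Passing to the opposite
group, we see that the left trivialization $\theta\mapsto l_g^*\theta$
is also a morphism $T^*G\to\frag^*$. It therefore identifies $T^*G$ with
the action Lie algebroid of the \textsf{dressing action}
$\xi\mapsto\Pi^\sharp\linv{\xi}$ of $\frag^*$ on $G$, where $\linv{\xi}$
is the left invariant 1-form extending $\xi$.

One calls $G$ \textsf{complete} if the dressing vector fields are
complete. By (III) they then integrate to an action $(u,g)\mapsto u*g$
of $G^\star$ on $G$, and $T^*G$ is the Lie algebroid of the action
groupoid
$$
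\calS=G^\star\times G\gpd G,\qquad \sor(u,g)=g,\qquad\tar(u,g)=u*g .
$$
Its source fibres are copies of $G^\star$, hence 1-connected. We write
$\Omega$ for the symplectic form on $\calS$ given by (II), and
$\calJ_G:\calS\to G^\star$ for the morphism integrating the right
trivialization.

\section{Lifting of Poisson actions}\label{lift}
From now on $G$ is complete, $P$ is integrable and the Poisson action
$\sigma$ is free and proper. Put $\calK=\calJ^{-1}(e_\star)$.

Both $\calJ$ and the first projection $\calS\to G^\star$ are morphisms,
so
$$
\calH=\{((u,g),\lambda)\in\calS\times\Lambda\mid u=\calJ(\lambda)\}
$$
is a subgroupoid of $\calS\times\Lambda\gpd G\times P$. It is the graph
of a smooth map on $G\times\Lambda$, and we identify it with
$G\times\Lambda$. Its two projections and its source map then read
$$
\pr_\calS(g,\lambda)=(\calJ(\lambda),g),\qquad
\pr_\Lambda(g,\lambda)=\lambda,\qquad
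\sor(g,\lambda)=(g,\sor(\lambda)).
$$
So $\calH$ is a Lie subgroupoid \emph{with the same source fibres as
$\Lambda$}; in particular it is source 1-connected. Differentiating the
equation $u=\calJ(\lambda)$ gives the equation in (\ref{A}), so the Lie
algebroid of $\calH$ is $A$. By (I), $\phi$ integrates to a morphism of
Lie groupoids
$$
\Phi:\calH=G\times\Lambda\to\Lambda
$$
over $\sigma$. We write $\Phi_g=\Phi(g,\cdot)$.

\begin{proposition}\label{action}
The map $\Phi$ has the following properties.
\begin{itemize}
\item[$i)$] It is an action of $G$ on the manifold $\Lambda$, and it
preserves $\rinv{\beta}$ for every $G$-invariant 1-form $\beta$ on $P$.
\item[$ii)$] It restricts to an action on $\calK$ by groupoid
automorphisms, covering $\sigma$.
\item[$iii)$] On $G\times\Lambda$ we have
\begin{equation}\label{forms}
\Phi^*\omega=\pr_\calS^*\Omega+\pr_\Lambda^*\omega .
\end{equation}
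\end{itemize}
\end{proposition}
\begin{proof}
For $\beta\in\Omega^1(P)$, let $Z_\beta$ be the right invariant vector
field on $\calH$ of the section $\sigma^*\beta$ of $A$. Since $\Phi$
integrates $\phi$, it relates $Z_\beta$ to $\rinv{\beta}$.

($i$) Let $\beta$ be $G$-invariant. The $T^*P$-component of
$\sigma^*\beta$ at any point $(g,p)$ is then $\beta_p$, so the morphism
$\pr_\Lambda$ also relates $Z_\beta$ to $\rinv{\beta}$. As $Z_\beta$ is
tangent to the source fibres, along which $g$ is constant, we get
$$
Z_\beta=(0,\rinv{\beta})\qquad\text{on }G\times\Lambda .
$$
Hence every $\Phi_g$ relates $\rinv{\beta}$ to itself. The invariant
1-forms span every cotangent space of $P$, because $P\to P/G$ is a
principal bundle. On the units, $\Phi_g(1_p)=1_{gp}$. Lemma
\ref{rigid}($ii$) now gives $\Phi_g\circ\Phi_h=\Phi_{gh}$ and
$\Phi_e=\mathrm{id}$.

($ii$) By the second equation in (\ref{lr}), the morphisms
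$\calJ\circ\Phi$ and $\calJ_G\circ\pr_\calS$ from $\calH$ to $G^\star$
induce the same map on $A$, so they are equal by (I). For
$\kappa\in\calK$ the arrow $\pr_\calS(g,\kappa)=(e_\star,g)$ is the unit
$1_g$ of $\calS$. It follows that $\calJ(\Phi_g(\kappa))=e_\star$. It
also follows that $\kappa\mapsto(g,\kappa)$ is a groupoid morphism
$\calK\to\calH$. So $\Phi_g$ restricts to a morphism $\calK\to\calK$
over $\sigma_g$, which is invertible by ($i$).

($iii$) We have $\tar\circ\Phi=\sigma\circ\tar$. Using (\ref{im}) first
on $\Lambda$ and then on $\calS\times\Lambda$, we find for every
$\beta\in\Omega^1(P)$
$$
i_{Z_\beta}\Phi^*\omega=\Phi^*\tar^*\beta=\tar^*\sigma^*\beta
=i_{Z_\beta}(\pr_\calS^*\Omega+\pr_\Lambda^*\omega).
$$
Both sides of (\ref{forms}) are closed and pull back to zero on the
units, and the sections $\sigma^*\beta$ span $A$. Apply lemma
\ref{rigid}($i$) to the difference.
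\end{proof}

\section{The reduced symplectic groupoid}\label{quot}
A function $f$ on $P$ is invariant when its pullbacks by $\sigma$ and by
the projection $G\times P\to P$ agree. Both maps are Poisson, so the
invariant functions form a Poisson subalgebra. This defines the
\textsf{quotient Poisson structure}, the only one for which
$q:P\to P/G$ is a Poisson map. We let $G$ act on $\calK$ by
$g\kappa=\Phi_g(\kappa)$, and denote by $\iota:\calK\to\Lambda$ the
inclusion and by $\pr:\calK\to\calK/G$ the projection.

\begin{theorem}[Stefanini \cite{st}]\label{redux}
Let a complete Poisson group $G$ act on an integrable Poisson manifold
$P$ by a free and proper Poisson action, and let
$\calK=\calJ^{-1}(e_\star)$. Then
\begin{itemize}
\item[$i)$] $\calK$ is a Lie subgroupoid of $\Lambda$, $\calK/G$ is a
Lie groupoid over $P/G$, and $\pr$ is a morphism and a submersion;
\item[$ii)$] there is a unique 2-form $\ul{\omega}$ on $\calK/G$ with
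$\pr^*\ul{\omega}=\iota^*\omega$, and it is symplectic and
multiplicative;
\item[$iii)$] $(\calK/G,\ul{\omega})$ is a symplectic groupoid for the
quotient Poisson structure. In particular $P/G$ is integrable.
\end{itemize}
\end{theorem}
\begin{proof}
($i$) Since the action is free, $j$ is onto on each fibre. By right
translation, $\calJ$ is a submersion on each source fibre, so
$(\sor,\calJ):\Lambda\to P\times G^\star$ is a submersion. Hence $\calK$
is a submanifold of codimension $\dim G$ on which $\sor$ restricts to a
submersion $\sor_\calK$; it is thus a Lie subgroupoid over $P$.

The passage to the quotient is standard (\cite{mm}, lemma 2.1), and we
recall it. Let $\Sigma\subset P$ be the image of a local section of $q$.
As $\sor_\calK$ is equivariant, the action identifies
$G\times\sor_\calK^{-1}(\Sigma)$ with the open set
$\sor_\calK^{-1}(G\Sigma)$. So $\pr$ is a principal bundle, and the map
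$\ul{\sor}:\calK/G\to P/G$ induced by the source is locally the
submersion $\sor_\calK^{-1}(\Sigma)\to\Sigma$. If
$q(\sor(\kappa))=q(\tar(\kappa'))$, there is a unique $g\in G$ with
$\sor(\kappa)=g\,\tar(\kappa')$, and it depends smoothly on
$(\kappa,\kappa')$. Set
$[\kappa]\cdot[\kappa']=[\kappa\cdot(g\kappa')]$. Since $G$ acts by
automorphisms, this product is well defined, the other structure maps
descend, and $\calK/G$ is a Lie groupoid. Note that
$$
\pr\times\pr:\calK^{(2)}\to(\calK/G)^{(2)}
$$
is a surjective submersion. Indeed, composing it with the smooth
surjection $(\kappa,\kappa')\mapsto(\kappa,g\kappa')$ gives the
surjective submersion $\calK\times_{P/G}\calK\to(\calK/G)^{(2)}$.

($ii$) The projection $\pr_\calS$ maps $G\times\calK$ to the units of
$\calS$, and $\eps^*\Omega=0$. So (\ref{forms}) shows that
$\iota^*\omega$ has the same pullback by the action and by the
projection $G\times\calK\to\calK$. This says that $\iota^*\omega$ is
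invariant and that its kernel contains the tangent spaces to the orbits.
It therefore descends to a unique 2-form $\ul{\omega}$, which is closed.
The kernel of $\iota^*\omega$ lies in the symplectic orthogonal of
$T\calK$, whose rank is $\operatorname{codim}\calK=\dim G$. The orbits
have dimension $\dim G$, so their tangent spaces fill the kernel, and
$\ul{\omega}$ is nondegenerate. Finally, the multiplicativity equation
for $\ul{\omega}$ holds because its pullback to $\calK^{(2)}$ is the one
for $\iota^*\omega$.

($iii$) Let $f,h\in C^\infty(P/G)$ and $\beta=\dd(f\circ q)$. Since
$j\circ\beta=0$, the field $\rinv{\beta}$ is tangent to $\calK$. By
proposition \ref{action}($i$) it is invariant, so it projects to a
vector field $Y$ on $\calK/G$. Equation (\ref{im}) descends to
$i_Y\ul{\omega}=\dd(f\circ\ul{\tar})$, where $\ul{\tar}$ is the target
map of $\calK/G$; that is, $Y=X^{f\circ\ul{\tar}}$. Since $\rinv{\beta}$
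is $\tar$-related to $\pi^\sharp\beta=X^{f\circ q}$, we have on $\calK$
$$
\{f\circ\ul{\tar},h\circ\ul{\tar}\}\circ\pr
=\rinv{\beta}(h\circ q\circ\tar)
=\{f\circ q,h\circ q\}\circ\tar
=\{f,h\}\circ\ul{\tar}\circ\pr .
$$
Thus $\ul{\tar}$ is a Poisson map.
\end{proof}

The quotient just constructed is the one in \cite{st}. There $g$ acts on
$\calK$ by $\kappa\mapsto\widetilde{\sigma}(1_g,\kappa)$, where
$\widetilde{\sigma}$ is the morphism on
$\calS\times_{G^\star}\Lambda=\calH$ which integrates
$(\theta,\alpha)\mapsto\sigma_{g^{-1}}^*\alpha$. The latter map is
$\phi$, so $\widetilde{\sigma}=\Phi$. In \cite{st} the group law is
deduced from a second groupoid structure $\calS\gpd G^\star$. This
requires $\calH$ and several other fibred products to be source
1-connected, which is proved by lifting Lie algebroid homotopies. The
identity (\ref{forms}) is obtained there from the integration theorem
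for Lagrangian subalgebroids, and nondegeneracy from Xu's theorem
\cite{xupg} that $\calJ$ is a Poisson map. None of these ingredients is
used above.

The proof in \cite{fi} also avoids double groupoids. It requires one to
check that the defining formula takes cotangent paths to cotangent paths
and cotangent homotopies to cotangent homotopies, and then that the
result is a Poisson action with equivariant momentum map $\calJ$, so
that Lu's reduction \cite{lu} applies. Here $\Phi$ is well defined and
smooth from the outset. The momentum map theory is replaced by the one
line computation which proves (\ref{forms}), together with a dimension
count.

The approach of \cite{stth,al2} starts instead from the source
1-connected groupoid of the Lie algebroid $\ker j$, to which the action
lifts by functoriality. Its source fibres are the universal covers of
the unit components of the source fibres of $\calK$, so it does not see
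the other components. These do occur. Let $G=\mathbb{R}$, with $\Pi=0$,
translate the coordinate $x_1$ on the contractible open set
$P=\{y_1<x_2^2\}$ of
$(\mathbb{R}^4,\dd x_1\wedge\dd y_1+\dd x_2\wedge\dd y_2)$. Then
$\Lambda$ is the pair groupoid, and the source fibres of $\calK$ are the
level sets $\{y_1=c\}$ in $P$, which are disconnected for $c\geq 0$.
This is why we prove proposition \ref{action} on $G\times\Lambda$ and
only afterwards restrict to $\calK$.

\appendix
\section{Notations and conventions}
Source, target and unit section of a groupoid are $\sor$, $\tar$ and
$\eps$, and $1_p=\eps(p)$. The product $x\cdot y$ is defined on the set
$\calG^{(2)}$ of pairs with $\sor(x)=\tar(y)$. A form is multiplicative
if its pullback to $\calG^{(2)}$ by the product is the sum of its
pullbacks by the two projections. Manifolds of arrows may be
non-Hausdorff; bases and source fibres are Hausdorff. By 1-connected we
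mean connected and simply connected.

The Lie algebroid of a Lie groupoid, or of a Lie group, is
$\ker\dd\sor$ along the units. Its anchor is $\dd\tar$, and its bracket
is that of the right invariant vector fields $\rinv{a}$ extending its
sections $a$. Left and right translations of $G$ are $l_g$ and $r_g$.

Hamiltonian vector fields are $X^f=\pi^\sharp\dd f=\{f,\cdot\}$, with
$i_{X^f}\omega=\dd f$ in the symplectic case. We take the target map of
a symplectic groupoid to be Poisson. To have the source map Poisson, as
in \cite{st}, change the signs of $\omega$, $\Omega$ and $\ul{\omega}$;
theorem \ref{redux} is unaffected.

\end{document}
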